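\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb, mathrsfs}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}

\title{A Short Proof of the Admissibility Criterion over Equicharacteristic Semi-Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group is admissible over a field $F$ when it is the Galois group of a maximal subfield of a central division algebra over $F$. Davidov determined the admissible groups when $F$ is the function field of a curve over $k((t))$, with $k$ algebraically closed of any characteristic. We give a short proof of this theorem. In characteristic $p$ we write down, for every finite $p$-group, a Galois maximal subfield of a division algebra over $k((x,y))$ that splits completely along $y=0$. The $p$-Sylow subgroup can then be patched in exactly the same way as the others.
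\end{abstract}

\section{Introduction}

The admissibility problem is due to Schacher \cite{Sch68}. He proved that the Sylow subgroups of an admissible group are metacyclic over $\mathbb{Q}$, and that the same holds over a global function field at the primes other than the characteristic. Sonn \cite{Son83} proved the converse for solvable groups over $\mathbb{Q}$. More recent work treats fraction fields of two-dimensional complete local domains \cite{NP10} and function fields of $p$-adic curves \cite{RS13}.

Let $F$ be a semi-global field, that is, a one-variable function field over a complete discretely valued field $K$, and suppose that the residue field $k$ of $K$ is algebraically closed. Harbater, Hartmann and Krashen \cite{HHK11} found a necessary condition for admissibility over $F$, and proved it sufficient for groups of order not divisible by $\chr(k)$. When $\chr(K)=p>0$, Guico \cite{Gui20} showed that all $p$-groups are admissible. Davidov \cite{Dav23} then completed the equicharacteristic case by proving the following theorem, for which we give a simpler proof.

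\begin{theorem*}[Theorem \ref{main}]
Suppose that $k$ is algebraically closed, $\chr(K)=\chr(k)$, and $F/K$ is finitely generated of transcendence degree $1$. Then the finite groups admissible over $F$ are exactly those whose $q$-Sylow subgroups are abelian of rank at most $2$ for all primes $q\neq\chr(k)$.
\end{theorem*}

The method of \cite{HHK11} requires, for each Sylow subgroup, a Galois maximal subfield of a division algebra over $k((x,y))$ which splits over the branch field $k((x))((y))$. Such a splitting is not obtained for $p$-groups in \cite{Dav23}, as is pointed out in Section 3 of that paper. There the subfield comes from Saltman's theorem on cyclic $p$-algebras \cite{Sal77}. It is made unramified along the branch by means of homological differents and a change of coordinates. The model is then blown up, and generic Galois extensions are used to build two further patches that join the subfield to a split one.

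Our contribution is Proposition \ref{wild}, which constructs the split subfield directly and so removes the need for all of these steps. We take an action of a $p$-group $H$ on $k[[z]]$ and substitute $z=cw$ for a small $c\in k[[x]]$. This gives an action on $k[[x,w]]$ that is trivial modulo $c$, and we consider the two invariants
\[
b=\prod_{\sigma\in H}\sigma(w),\qquad y=\prod_{\sigma\in H}(\sigma(w)-x).
\]
The first is so close to $w^{|H|}$ that $k((x,w))$ splits a cyclic division algebra built from $b$. The second is a product of $|H|$ distinct primes, and this is the splitting over the branch.

Several ingredients come from earlier work. The cyclic algebra is of the kind used by Guico, and Proposition \ref{wild} may be viewed as an explicit instance of Saltman's theorem with an added splitting property. That Witt's theorem makes every $p$-group act on $k[[z]]$ was observed by Leedham-Green and Weiss (see \cite{Cam97}). Degenerating a Galois cover to an inseparable one is a familiar device in the study of wild ramification (see for example \cite{Sai04}). The construction for the primes $q\neq\chr(k)$, the patching lemma and the necessity argument are from \cite{HHK11}, and we include short proofs of all three. No result of \cite{Dav23}, \cite{Gui20} or \cite{Sal77} is assumed.

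Section \ref{patching} states the patching theorem. Section \ref{local} constructs the local extensions, and Section \ref{compat} explains how they fit together. The theorem is proved in Section \ref{mainsection}.

\section{Field Patching}\label{patching}

We use the patching theorem of Harbater and Hartmann \cite{HH10} in the form given in Section 4 of \cite{HHK11}.

\begin{notation}\label{model}
Let $T$ be the valuation ring of $K$ and $t$ a uniformizer. By resolution of singularities, $F$ is the function field of a regular connected projective $T$-curve $\widehat{X}$ whose reduced closed fiber $X$ has regular irreducible components. Let $\mathscr{P}$ be the preimage of $\infty\in\mathbb{P}^1_k$ under a finite morphism $\widehat{X}\to\mathbb{P}^1_T$, chosen so that $\mathscr{P}$ contains the points where components of $X$ meet. We may also require $\mathscr{P}$ to contain any given finite set of closed points \cite[Proposition 6.6]{HH10}.

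For $P\in\mathscr{P}$, write $\widehat{R}_P$ for the complete local ring of $\widehat{X}$ at $P$ and $F_P$ for its fraction field. For a connected component $U$ of $X\setminus\mathscr{P}$, write $F_U$ for the fraction field of the $t$-adic completion of the ring of elements of $F$ regular along $U$. A branch at $P$ is a height one prime $\wp$ of $\widehat{R}_P$ containing $t$, and $F_\wp$ is the $\wp$-adic completion of $F_P$. Each branch $\wp$ at $P$ lies on the closure of one component $U$, and $F_\wp$ contains both $F_P$ and $F_U$.
\end{notation}

\begin{definition}
A patching problem consists of an algebra $V_\xi$ over $F_\xi$ for each point, component and branch $\xi$, together with isomorphisms
\[
V_P\otimes_{F_P}F_\wp\;\cong\; V_\wp\;\cong\; V_U\otimes_{F_U}F_\wp
\]
for each branch $\wp$ and its associated $P$ and $U$. A morphism of patching problems is a family of homomorphisms commuting with these isomorphisms.
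\end{definition}

\begin{theorem}[Theorems 6.4 and 7.1 in \cite{HH10}; Theorem 4.1 in \cite{HHK11}]\label{HH}
The functor $V\mapsto (V\otimes_F F_\xi)_\xi$ is an equivalence from $F$-algebras to patching problems in each of the following settings: finite dimensional associative algebras, central simple algebras, and $G$-Galois algebras for a fixed finite group $G$.
\end{theorem}

\section{Local Admissibility of the Sylow Subgroups}\label{local}

In this section $k$ is algebraically closed, $M=k((x,y))$ is the fraction field of $k[[x,y]]$, and $\widehat{M}=k((x))((y))$ is its $y$-adic completion.

\begin{definition}
A finite field extension is adequate if it is a maximal subfield of a central division algebra over the base field. A Galois extension $E/M$ splits over a field $\Omega\supseteq M$ if there is an $M$-embedding $E\to\Omega$.
\end{definition}

We use three standard facts \cite[Chapters 13--15]{Pie82}. The period of a central simple algebra divides its index. The period of a cyclic algebra $(C,\rho,b)$ is the order of $b$ modulo norms from $C$. A splitting field of degree $n$ for a central division algebra of degree $n$ embeds in it as a maximal subfield. The first two give the following well-known criterion (compare \cite[Lemma 3.2.1]{Gui20}).

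\begin{lemma}\label{division}
Let $\Omega$ be a complete discretely valued field with uniformizer $b$, and let $C/\Omega$ be an unramified cyclic extension of degree $n$ with group $\langle\rho\rangle$. Then $(C,\rho,b)$ is a division algebra.
\end{lemma}

\begin{proof}
Norms from $C$ have valuation divisible by $n$. So the period is $n$, and hence so is the index.
\end{proof}

\subsubsection*{Primes Other than the Characteristic}

The next result is the construction in \cite[Proposition 4.4]{HHK11}, with a different choice of $a$ and $b$.

\begin{proposition}\label{tame}
Let $H=\mathbb{Z}/r\times\mathbb{Z}/s$, where $\chr(k)$ does not divide $n=rs$. Then $M$ has an adequate $H$-Galois extension that splits over $\widehat{M}$.
\end{proposition}

\begin{proof}
Put $b=1+y/x$ and $a=b-y$, and let $\zeta\in k$ be a primitive $n$-th root of unity. Let $D$ be the symbol algebra over $M$ with generators $i,j$ and relations $i^n=a$, $j^n=b$, $ji=\zeta ij$. In the completion $\Omega=k((x))((x+y))$ of $M$, the element $b$ is a uniformizer and $a$ is a unit with residue $x$. Thus $\Omega(a^{1/n})/\Omega$ is unramified and cyclic of degree $n$. By Lemma \ref{division}, $D\otimes_M\Omega$ is a division algebra, and therefore so is $D$.

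The elements $i^s$ and $j^r$ commute and generate a subalgebra of dimension $n$. This is a maximal subfield $E=M(a^{1/r},b^{1/s})$, Galois with group $H$. Both $a$ and $b$ lie in $1+yk((x))[[y]]$, so they are $n$-th powers in $\widehat{M}$ by Hensel's lemma. Hence $E$ splits over $\widehat{M}$.
\end{proof}

\subsubsection*{The $p$-Sylow Subgroup}

Now let $\chr(k)=p>0$. We need one classical theorem and one application of Hensel's method.

\begin{lemma}[Witt]\label{witt}
Every finite $p$-group $H$ is a Galois group over $k((x))$. Consequently $H$ acts faithfully on $k[[z]]$ by substitutions $z\mapsto f_\sigma(z)\in z+z^2k[[z]]$.
\end{lemma}

\begin{proof}
For a field $\Omega$ of characteristic $p$, the Galois group of the maximal $p$-extension is a free pro-$p$ group of rank $\dim_{\mathbb{F}_p}\Omega/\{h^p-h:h\in\Omega\}$ \cite[II.2.2, Corollary 1]{Ser97}. For $\Omega=k((x))$ the rank is infinite, because the $x^{-i}$ with $i>0$ prime to $p$ are independent in this quotient. So an $H$-Galois extension exists. As $k$ is algebraically closed, the extension has the form $k((z))$, and $H$ acts on $k[[z]]$ by substitutions $f_\sigma$. The homomorphism $\sigma\mapsto f_\sigma'(0)\in k^\times$ is trivial because $k^\times$ has no $p$-torsion.
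\end{proof}

\begin{lemma}\label{norm}
Let $C/k((x))$ be a finite separable extension. There is a nonzero $c\in xk[[x]]$ such that every element of $1+c\,k[[x,w]]$ is a norm from $C\otimes_{k((x))}k((x,w))$ to $k((x,w))$.
\end{lemma}

\begin{proof}
Choose $\theta\in C$ integral over $k[[x]]$ with trace $\tau\neq0$. For an indeterminate $Z$ we have $N(1+\theta Z)=1+\tau Z+Z^2g(Z)$, where $g$ is a polynomial over $k[[x]]$. Put $c=x\tau^2$. Substituting $Z=x\tau Y$ gives
\[
N(1+\theta x\tau Y)=1+c\bigl(Y+xY^2g(x\tau Y)\bigr).
\]
For any $s\in k[[x,w]]$, the map $Y\mapsto s-xY^2g(x\tau Y)$ is a contraction of the $x$-adically complete ring $k[[x,w]]$. At its fixed point the norm above equals $1+cs$.
\end{proof}

\begin{proposition}\label{wild}
Let $H$ be a finite $p$-group. Then $M$ has an adequate $H$-Galois extension that splits over $\widehat{M}$.
\end{proposition}

\begin{proof}
Let $n=|H|$. Lemma \ref{witt} provides power series $f_\sigma$ for $\sigma\in H$, and also a cyclic extension $C/k((x))$ of degree $n$, with group $\langle\rho\rangle$. Choose $c$ for this $C$ as in Lemma \ref{norm}. Let $S=k[[x,w]]$ and $E=k((x,w))$.

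\medskip
\noindent\textit{The extension.} Define continuous $k[[x]]$-automorphisms of $S$ by
\[
\sigma(w)=c^{-1}f_\sigma(cw)\in w(1+cS).
\]
This is the action of Lemma \ref{witt} written in the variable $w=z/c$, so it is a faithful action of $H$. Set
\[
b=\prod_{\sigma\in H}\sigma(w),\qquad y=\prod_{\sigma\in H}(\sigma(w)-x).
\]
Let $h$ be either of these elements. Then $h$ is $H$-invariant and $h\equiv w^n \pmod{x}$. By Nakayama's lemma for complete rings, $1,w,\dots,w^{n-1}$ generate $S$ as a module over the subring $k[[x,h]]$. This subring therefore has dimension two and is a power series ring in $x$ and $h$, and $[E:k((x,h))]\leq n$. Since $k((x,h))\subseteq E^H$ and $[E:E^H]=n$, we conclude that
\[
E^H=k((x,y))=k((x,b)).
\]
We identify this field with $M$, so that $E/M$ is Galois with group $H$.

\medskip
\noindent\textit{Adequacy.} Consider the cyclic algebra $D=(C\otimes_{k((x))}M,\rho,b)$ over $M$. The field $M=k((x,b))$ lies in $k((x))((b))$, over which $C((b))$ is unramified of degree $n$. So $D$ is a division algebra of degree $n$ by Lemma \ref{division}. On the other hand, $b=w^nu$ with $u\in1+cS$. Here $w^n$ is the norm of $w$ from $C\otimes_{k((x))}E$, and $u$ is a norm by Lemma \ref{norm}. Therefore $E$ splits $D$. As $[E:M]=n$, the extension $E/M$ is adequate.

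\medskip
\noindent\textit{Branch behavior.} The prime ideal $\mathfrak{q}=(w-x)$ of $S$ contains $y$ but not $x$, so it lies over the prime $(y)$ of $k[[x,y]]$. Suppose that $\sigma(\mathfrak{q})=\mathfrak{q}$. Then $\sigma(w)-x$ vanishes at $w=x$, which says that $f_\sigma(cx)=cx$. Since $cx\neq0$, this forces $f_\sigma(z)=z$, and so $\sigma=1$. The decomposition group of $\mathfrak{q}$ is thus trivial. Hence the $\mathfrak{q}$-adic completion of $E$ is $\widehat{M}$, and $E$ splits over $\widehat{M}$.
\end{proof}

\begin{remark}
For $H=\mathbb{Z}/2$ one may take $f_\sigma(z)=z/(1+z)$ and $C=k((x))(\theta)$ with $\theta^2+x\theta+x=0$. Then $c=x^3$ and $y=(1+x^4)b+x^2$. The field $E$ is defined by $w^2+x^3bw+b=0$, and modulo $y$ this equation has the simple root $w=x$.
\end{remark}

\section{Compatibility over the Branches}\label{compat}

Since all of our local extensions split over the branch field, a single lemma patches them. We keep Notation \ref{model}.

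\begin{lemma}[Lemma 4.2 in \cite{HHK11}]\label{glue}
Let $G$ be a finite group. Suppose that for each $P\in\mathscr{P}$ we have a subgroup $H_P\leq G$ and an adequate $H_P$-Galois extension $E_P/F_P$ that splits over $F_\wp$ for every branch $\wp$ at $P$. If the least common multiple of the orders $|H_P|$ is $|G|$, then $G$ is admissible over $F$.
\end{lemma}

\begin{proof}
We define a $G$-Galois algebra $L_\xi$ inside a central simple algebra $A_\xi$ of degree $|G|$ over each $F_\xi$. If $\xi$ is a component or a branch, let $L_\xi=F_\xi^G$ be the split algebra of functions on $G$, embedded in $A_\xi=\End_{F_\xi}(F_\xi^G)$ by multiplication. For a point $P$, let $D_P$ be a central division algebra with maximal subfield $E_P$, and let $m=(G:H_P)$. The induced $G$-Galois algebra $L_P=\Ind_{H_P}^GE_P$ is a product of $m$ copies of $E_P$, and we embed it diagonally in $A_P=\Mat_m(D_P)$.

Let $\wp$ be a branch at $P$ lying on $U$. The pair $L_U\subseteq A_U$ clearly extends to $L_\wp\subseteq A_\wp$. Because $E_P$ embeds in $F_\wp$, we have $L_P\otimes F_\wp\cong F_\wp^G$ as $G$-Galois algebras, and $A_P\otimes F_\wp\cong\End_{F_\wp}(V)$ for a vector space $V$ of dimension $|G|$. The $|G|$ primitive idempotents of $F_\wp^G$ decompose $V$ into nonzero subspaces, which must be lines. So $V\cong F_\wp^G$ as an $F_\wp^G$-module, and the pair $L_P\subseteq A_P$ also extends to a pair isomorphic to $L_\wp\subseteq A_\wp$.

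Theorem \ref{HH} now gives a $G$-Galois $F$-algebra $L$, a central simple $F$-algebra $A$ of degree $|G|$, and an embedding $L\subseteq A$, which together induce the local data. The index of $A$ is divisible by the index $|H_P|$ of each $A_P$, so it equals $|G|$. Thus $A$ is a division algebra, and its commutative subalgebra $L$ of dimension $|G|$ is a maximal subfield.
\end{proof}

\section{Main Theorem}\label{mainsection}

\begin{theorem}[Theorem 6.2 in \cite{Dav23}]\label{main}
Let $F$ be a finitely generated extension of transcendence degree $1$ of a complete discretely valued field $K$. Suppose that the residue field $k$ of $K$ is algebraically closed and that $\chr(K)=\chr(k)$. For a finite group $G$ the following are equivalent:
\begin{enumerate}
\item[i.] $G$ is admissible over $F$;
\item[ii.] for each prime $q\neq\chr(k)$, the $q$-Sylow subgroups of $G$ are abelian of rank at most $2$.
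\end{enumerate}
\end{theorem}

\begin{proof}
\noindent\textit{Sufficiency.} Assume (ii). For each prime $q$ dividing $|G|$, choose a closed point $P_q$ lying on only one component of $X$, with different points for different primes. Take $\mathscr{P}$ as in Notation \ref{model} containing these points.

Let $P=P_q$. Both $\widehat{X}$ and $X$ are regular at $P$, so there is a regular system of parameters $x,y$ at $P$ such that $y=0$ defines $X$. The ring $\widehat{R}_P$ contains a field because $\chr(K)=\chr(k)$, and its residue field is $k$. By Cohen's structure theorem $\widehat{R}_P\cong k[[x,y]]$. The only branch at $P$ is $\wp=(y)$, and the extension $F_P\subseteq F_\wp$ is the extension $M\subseteq\widehat{M}$ of Section \ref{local}.

Let $H_P$ be a $q$-Sylow subgroup of $G$. There is an adequate $H_P$-Galois extension $E_P/F_P$ that splits over $F_\wp$, by Proposition \ref{tame} if $q\neq\chr(k)$ and by Proposition \ref{wild} if $q=\chr(k)$. At the remaining points of $\mathscr{P}$ take $H_P=1$ and $E_P=F_P$. Lemma \ref{glue} shows that $G$ is admissible.

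\medskip
\noindent\textit{Necessity.} This direction is \cite[Proposition 3.5]{HHK11}, which is also how it is obtained in \cite{Dav23}. We recall the argument for completeness. It rests on two published facts about a Brauer class over $F$ whose period is not divisible by $\chr(k)$:
\begin{enumerate}
\item[(a)] its period equals its index \cite[Theorem 5.5]{HHK09};
\item[(b)] it is zero if its residue at every discrete valuation of $F$ is zero (\cite[Corollary 1.10(b)]{COP02} together with \cite[Proposition 2.3]{Gro68}).
\end{enumerate}
We identify $k$ with a coefficient field of $K$. Since $k^\times$ is divisible, all discrete valuations of $F$ are trivial on $k$.

Let $L$ be a $G$-Galois maximal subfield of a central division algebra $A$ over $F$, and let $H$ be a $q$-Sylow subgroup with $q\neq\chr(k)$. Replacing $F$ by $L^H$ and $A$ by the centralizer of $L^H$, we may assume that $G=H$. By (a) the class of $A$ has order $n=|G|$. As $n$ is a prime power, (b) gives a valuation $v$ at which the residue $\chi\in H^1(\kappa(v),\mathbb{Q}/\mathbb{Z})$ of $A$ has order $n$.

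Extend $v$ to a valuation $v'$ of $L$, with decomposition group $\Delta$ and inertia group $I$. The ramification is tame, of index $e=|I|$. The residue of $A\otimes_FL$ at $v'$ is the restriction of $e\chi$ to $\kappa(v')$ \cite[Theorem 10.4]{Sal99}, and it vanishes because $L$ splits $A$. So $e\chi$ is a character of $\Delta/I$ of order $n/e=(G:I)$. It follows that $\Delta=G$ and that $G/I$ is cyclic. The tame character embeds $I$ equivariantly in the roots of unity of $\kappa(v')$. These lie in $k$ and are fixed by $G$, so $I$ is cyclic and central. Therefore $G$ is abelian and generated by two elements.
\end{proof}

\end{document}
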